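# A Short Proof of the Bernstein–von Mises Theorem for Eigenvector-Assisted Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Wu (2022) proved a Bernstein–von Mises theorem for generalized posteriors in signal-plus-noise matrix models, together with the asymptotic expansion of the eigenvector-assisted $Z$-estimator on which it rests. We give a short, self-contained proof of both results. One leave-one-out inequality controls the error of the spectral embedding and its interaction with the noise. One Taylor expansion then locates the estimator, and an integrable envelope gives the posterior limit. No entrywise eigenvector theorem, moment counting or uniform law of large numbers is needed for these results. The proof removes one of the original assumptions and improves the logarithmic factors. It also extends the posterior limit for the exponentially tilted empirical likelihood to sparse graphs.

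*Keywords:* Bernstein–von Mises theorem, estimating equation, generalized posterior, leave-one-out analysis, spectral embedding

## 1 Introduction

### 1.1 Background

Suppose a low-rank matrix $\rho XX^\top$ is observed with noise. If all other rows of $X$ were known, estimating one row would be a regression problem. Xie and Wu (2022), abbreviated XW below, replace the unknown rows by their spectral estimates and solve the resulting weighted estimating equation. They quantify uncertainty by exponentiating a criterion that is maximized at the solution. Their main result, Theorem 4.2, says that this generalized posterior is asymptotically Gaussian, with convergence of all moments. It depends on their Theorem 4.1, which expands the estimator.

The difficulty is that the estimated covariates depend on the regression errors. XW handle this with the two entrywise eigenvector theorems of Cape et al. (2019) and a high-moment bound for quadratic forms in the noise. They then prove pointwise and uniform laws of large numbers, the latter by chaining, followed by consistency and linearization. Finally, they integrate the posterior over four regions.

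### 1.2 Overview

Our proof has three steps.

(a) Lemma A.2 shows that every row of the embedding error is $O(\varepsilon)$, where $\varepsilon^2=(\log n)/(n\rho)$, and that weighted averages of the rows are $O(\varepsilon^2)$. The inequality that bounds the noise-weighted averages also gives the row bound, on setting its coefficients equal to one.

(b) By that lemma, the estimating function near the truth is affine up to $O(\varepsilon^2)$. A fixed point argument produces the root and its expansion together.

(c) The rescaled posterior kernel is asymptotically Gaussian on bounded sets and has a fixed integrable envelope.

Besides elementary linear algebra and calculus, we use only the inequalities of Bernstein and Weyl, Brouwer's fixed point theorem and Lyapunov's central limit theorem.

### 1.3 Related work

Leave-one-out analysis of eigenvectors, including the comparison of spectral projectors and the use of a self-bounding inequality, is due to Zhong and Boumal (2018) and Abbe et al. (2020); see also Lei (2019) and Chen et al. (2021). Lemma A.2 adapts that method. The closest applications are Xie (2021), for the one-step estimator, and Wu and Xie (2022), for a log-concave surrogate likelihood and its posterior. Both treat particular procedures for random dot product graphs, and both allow sparser graphs than we do. Lee and Xie (2026) also use leave-one-out matrices to control noise-weighted embedding errors. Our contribution is to reduce the spectral input of the general theorem to the single inequality (A.7) and the elementary estimates preceding it.

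Locating a root by Brouwer's theorem goes back to Aitchison and Silvey (1958). Local approximation combined with domination is a classical route to posterior normality; see Chernozhukov and Hong (2003) and Miller (2021). For the exponentially tilted empirical likelihood of Schennach (2005), we use the dual form of empirical likelihood (Owen, 1990), evaluated at one multiplier as in Newey and Smith (2004), and the convexity argument of Hjort and Pollard (1993).

### 1.4 Organization

Sections 2 and 3 define the model and the procedures, Section 4 states the results, and Section 5 discusses their scope. Appendices A and B contain the whole proof of the main theorems. Appendix C treats three concrete criteria and is not needed for that proof. References to XW follow the arXiv version.

**Notations.** We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{2\to\infty}$ for the largest row norm, and $\|\cdot\|_\infty$ for the largest absolute row sum. The ball with center $x$ and radius $a$ is $B(x,a)$. A bound $\xi_n\lesssim a_n$, or $\xi_n=O(a_n)$, holds *with high probability* (w.h.p.) if for every $c>0$ there is $K_c$ with $\mathbb P(\|\xi_n\|\le K_ca_n)\ge1-n^{-c}$ for large $n$. Events holding w.h.p. are defined likewise. The abbreviation w.p.a.1 means with probability tending to one.

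## 2 Signal-Plus-Noise Matrix Models

We observe the symmetric $n\times n$ matrix
$$A=P+E,\qquad P=\rho XX^\top,$$
where $X=[x_1,\dots,x_n]^\top\in\mathbb R^{n\times d}$ is the deterministic true factor, $d$ is fixed, and $\rho=\rho_n\in(0,1]$. The variables $(E_{jk})_{j\le k}$ are independent and centered.

Let the diagonal matrix $S_A$ contain the $d$ eigenvalues of $A$ of largest magnitude, and let $U_A$ contain corresponding orthonormal eigenvectors. The spectral embedding is $\widetilde X=U_AS_A^{1/2}$, with rows $\widetilde x_j$. Take singular value decompositions
$$\rho^{1/2}X=U_PS_P^{1/2}W_X,\qquad U_P^\top U_A=W_1\,\mathrm{diag}(\sigma_k)\,W_2^\top .$$
The alignment matrix of XW is $W=W_2W_1^\top W_X$.

## 3 Eigenvector-Assisted Estimation Framework

### 3.1 The estimating equation

Fix a row $i$ and a weight function $h=h_n$ of two variables. The $Z$-estimator $\widehat x_i$ solves
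$$\sum_{j=1}^n\widetilde g_j(\theta)=0,\qquad 
\widetilde g_j(\theta)=(A_{ij}-\theta^\top\widetilde x_j)\,h(\widetilde x_i^\top\widetilde x_j,\theta^\top\widetilde x_j)\,\rho^{-1/2}\widetilde x_j. \tag{3.1}$$

### 3.2 Generalized Bayesian estimation

Given a prior density $\pi$ on a set $\Theta\subset\mathbb R^d$ and a criterion $\ell$, the generalized posterior has density proportional to $e^{\ell(\theta)}\pi(\theta)$ on $\Theta$. XW propose three criteria.

**M-criterion.**
$$\ell(\theta)=\rho^{-1}\sum_j\int_0^{\theta^\top\widetilde x_j}(A_{ij}-\tau)\,h(\widetilde x_i^\top\widetilde x_j,\tau)\,d\tau.$$

**Generalized method of moments (GMM) criterion.**
$$\ell(\theta)=-\frac12\Big\{\sum_j\widetilde g_j(\theta)\Big\}^\top\Big\{\sum_j\widetilde g_j(\widetilde x_i)\widetilde g_j(\widetilde x_i)^\top\Big\}^{-1}\Big\{\sum_j\widetilde g_j(\theta)\Big\}.$$

**Exponentially tilted empirical likelihood (ETEL) criterion.** Here $\ell(\theta)=\sum_j\log p_j$, where $(p_j)$ is the probability vector of largest entropy with $\sum_jp_j\widetilde g_j(\theta)=0$. If there is no such vector, $\ell(\theta)=-\infty$.

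## 4 Main Results

### 4.1 Large sample properties of the $Z$-estimator

**Assumption 1 (Sampling model).** There are positive constants such that:

(i) $(\log n)^2/(n\rho)\to0$.

(ii) The $d$ nonzero eigenvalues of $P$ lie in $[c_0n\rho,C_0n\rho]$.

(iii) $\|E\|\lesssim(n\rho)^{1/2}$ w.h.p.

(iv) $\|U_P\|_{2\to\infty}\lesssim n^{-1/2}$.

(v) For all $j,k$, $\mathbb E|E_{jk}|\le\sigma\rho$ and $\operatorname{var}(A_{jk})\ge\sigma_0^2\rho$. In addition, either (a) $|A_{jk}|\le M$ and $\operatorname{var}(A_{jk})\le\sigma^2\rho$ for all $j,k$, or (b) $(\mathbb E|A_{jk}|^p)^{1/p}\le\sigma(p\rho)^{1/2}$ for all $j,k$ and $p\ge1$.

This is weaker than Assumption 1 of XW. They require that $\rho$ converge and that $(\log n)^{4\xi}/(n\rho)\to0$ for some $\xi>1$. They also assume entrywise bounds on the matrices $E^mU_P$, which we drop.

**Assumption 2 (Regularity).** The set $\Theta=\{\theta:\|\theta\|\le r\}$ has $\rho^{1/2}x_i$ in its interior, and w.h.p. (3.1) has exactly one solution $\widehat x_i$ in that interior.

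**Assumption 3 (Weights).** There are positive constants $c_1,c_2,K,\delta,r'$ such that on each set $B(P_{ij},\rho\delta)\times[-r',r']$, the function $h$ is twice continuously differentiable and
$$c_1\le h\le c_2,\quad |\partial_1h|,|\partial_1\partial_2h|\le K\rho^{-1},\quad|\partial_1^2h|\le K\rho^{-2},\quad|\partial_2h|,|\partial_2^2h|\le K\rho.$$

**Remark 1.** The true values are understood to lie inside these domains uniformly in $n$. That is, $r-\|\rho^{1/2}x_i\|$ and $r'-\max_j|P_{ij}|$ are bounded below by a positive constant. XW use the first convention in proving their Theorem 4.2. They apply the bounds on $h$ throughout $\Theta$, for example in their Result A.4, which amounts to the range condition

(R) $[-r',r']$ contains $\rho^{1/2}\theta^\top x_j$ and, w.p.a.1, $\theta^\top\widetilde x_j$, for all $\theta\in\Theta$ and all $j$.

Given the first convention, (R) implies the second. We need (R) itself only in Proposition 4.1.

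Put $h_j=h(P_{ij},P_{ij})$ and
$$J=\frac1n\sum_jh_jx_jx_j^\top,\qquad\Gamma=\frac1{n\rho}\sum_j\operatorname{var}(E_{ij})h_j^2x_jx_j^\top.$$
The eigenvalues of $J$ and $\Gamma$ are bounded away from zero and infinity. The matrices $G=-\rho^{1/2}J$ and $\Omega=\rho\Gamma$ are those called $G_{0in}$ and $\Omega_{0in}$ by XW, and $E_{ij}h_jx_j$ is their oracle moment function at the truth.

**Theorem 4.1.** *Under Assumptions 1–3,*
$$\sqrt n\,(W^\top\widehat x_i-\rho^{1/2}x_i)=-\frac1{\sqrt n}\sum_jG^{-1}E_{ij}h_jx_j+O\Big(\frac{\log n}{\sqrt{n\rho}}\Big)\quad\text{w.h.p.},$$
*and $\Omega^{-1/2}G\sqrt n\,(W^\top\widehat x_i-\rho^{1/2}x_i)$ converges in distribution to $\mathrm N_d(0,I)$.*

The remainder in XW has $(\log n)^{2\xi}$ in place of $\log n$.

### 4.2 Convergence of the generalized posterior

The next two assumptions are those of XW.

**Assumption 4 (Prior).** The density $\pi$ is continuous on $\Theta$ and bounded away from zero and infinity.

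**Assumption 5 (Criterion).** W.p.a.1, $\widehat x_i$ is the unique maximizer of $\ell$. There are positive definite matrices $\Sigma=\Sigma_n$, with eigenvalues bounded away from zero and infinity, and sequences $0<\eta_n\le\delta_n\to0$ with $n\eta_n^2\to\infty$, such that for every $\alpha>0$, w.p.a.1,
$$\sup_{\theta\in B(\rho^{1/2}x_i,\eta_n)}\|n^{-1}\nabla^2\ell(W\theta)+W\Sigma W^\top\|=o\{1/(n\eta_n^2)\},\tag{4.1}$$
$$\inf_{\theta\in B(\rho^{1/2}x_i,3\delta_n)}\lambda_{\min}\{-n^{-1}\nabla^2\ell(W\theta)\}\gtrsim1,\tag{4.2}$$
$$\inf_{\theta\in\Theta\setminus B(\rho^{1/2}x_i,\delta_n)}\{\ell(\widehat x_i)-\ell(W\theta)\}\ge(1+\alpha)d\log n.\tag{4.3}$$

**Theorem 4.2.** *Let $\pi^*$ be the generalized posterior density of $t=\sqrt n\,W^\top(\theta-\widehat x_i)$. Under Assumptions 1–5, for every $\alpha\ge0$,*
$$\int_{\mathbb R^d}(1+\|t\|^\alpha)\left|\pi^*(t)-\frac{e^{-t^\top\Sigma t/2}}{\det(2\pi\Sigma^{-1})^{1/2}}\right|dt\to0\quad\text{in probability}.\tag{4.4}$$

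For the concrete criteria, (4.4) can be obtained without checking Assumption 5.

**Proposition 4.1.** *Under Assumptions 1–4 and (R), conclusion (4.4) holds for the M-criterion with $\Sigma=J$, and for the GMM and ETEL criteria with $\Sigma=J\Gamma^{-1}J=G^\top\Omega^{-1}G$.*

XW treat ETEL only in case (b) of Assumption 1(v), which excludes sparse Bernoulli matrices.

### 4.3 Generalized Bayesian inference

The following contains Theorems 4.3 and 4.4 of XW.

**Theorem 4.3.** *Assume the conditions of Theorem 4.2 or of Proposition 4.1, and let $x_i^*$ and $\widehat V$ be the posterior mean and covariance. The normal limit in Theorem 4.1 holds with $x_i^*$ in place of $\widehat x_i$. If also $\Sigma^{-1}G^\top\Omega^{-1}G\to I$, then for $a\in(0,1)$ the ellipse*
$$\{\theta:(\theta-\widehat x_i)^\top\widehat V^{-1}(\theta-\widehat x_i)\le\chi^2_{d,1-a}\}$$
*contains $\rho^{1/2}Wx_i$ with probability tending to $1-a$. Here $\chi^2_{d,1-a}$ is the $(1-a)$-quantile of $\chi_d^2$.*

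## 5 Discussion

To first order, the estimating equation sees the errors of the other rows only through weighted averages. Bounding these averages directly avoids substituting an eigenvector expansion into the equation, which is the source of the quadratic forms in XW.

We do not reprove the Hessian estimates in Proposition 4.2 of XW. Their purpose is to obtain (4.4) for the three criteria, which Proposition 4.1 does directly. We also leave aside growing $d$ and the range $\log n\lesssim n\rho\lesssim(\log n)^2$, both outside the original theorems.

# Supplementary Material

## A Technical Preparations

Set
$$q=n\rho,\qquad\varepsilon=\sqrt{(\log n)/q},\qquad N=E/q,\qquad Y=\rho^{-1/2}\widetilde XW,\qquad D=Y-X.$$
Write $y_j$ and $D_j$ for the rows of $Y$ and $D$, as column vectors. Assumption 1 gives $\varepsilon\to0$ and $\max_j\|x_j\|\lesssim1$. Random bounds written with $O(\cdot)$ or $\lesssim$ hold w.h.p., with constants independent of the row indices. We only intersect polynomially many such events.

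### A.1 Concentration

**Lemma A.1.** *Under Assumption 1:*

*(a) $\|N\|\lesssim\varepsilon$ and $\|N\|_\infty\lesssim1$.*

*(b) $\|\sum_jN_{ij}w_j\|\lesssim\varepsilon\max_j\|w_j\|$ for any family $(w_j)$ of vectors or matrices of fixed size that is independent of row $i$ of $E$.*

*(c) $|a^\top Nb|\lesssim\varepsilon^2$ for deterministic $a,b\in\mathbb R^n$ with entries $O(n^{-1/2})$.*

**Proof.** Both cases of Assumption 1(v) give a constant $C$ with
$$\mathbb E|E_{jk}|^p\le p!\,C^p\rho,\qquad p=2,3,\dots\tag{A.1}$$
Bernstein's inequality (van der Vaart and Wellner, 1996, Lemma 2.2.11) says that a sum of $m$ independent centered variables obeying (A.1) exceeds $z$ in absolute value with probability at most $2\exp\{-z^2/(4C^2m\rho+2Cz)\}$. Such a sum is therefore $O(\sqrt{m\rho\log n}+\log n)$.

For $m=n$ this is $O(q\varepsilon)$. Conditioning on the weights gives (b). Applying it to $|E_{ij}|-\mathbb E|E_{ij}|$ gives $\|N\|_\infty\le\sigma+O(\varepsilon)$. The bound on $\|N\|$ follows from Assumption 1(iii). Finally, $a^\top Eb$ has at most $n^2$ independent terms with coefficients $O(1/n)$, so it is $O(\sqrt{\log n})=O(q\varepsilon^2)$. ∎

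### A.2 The spectral embedding

**Lemma A.2.** *Under Assumption 1, for each $i$ and any deterministic, uniformly bounded scalars $b_1,\dots,b_n$,*
$$\max_j\|D_j\|\lesssim\varepsilon,\qquad\Big\|\frac1n\sum_jb_jD_j\Big\|\lesssim\varepsilon^2,\qquad\Big\|\sum_jN_{ij}b_jD_j\Big\|\lesssim\varepsilon^2.$$
*The same holds, entry by entry, if the $b_j$ are $d\times d$ matrices.*

**Proof.** *Step 1: the eigenvalue equation.* Put $U=U_PW_X$, $V=U_AW$, $S=X^\top X/n$ and $\Lambda=W^\top S_AW/q$. Then
$$X=\sqrt n\,US^{1/2},\qquad Y=\sqrt n\,V\Lambda^{1/2},\qquad A/q=USU^\top+N.$$
By Weyl's inequality, $S$ and $\Lambda$ have spectra in $[c_0/2,2C_0]$. The choice of $W$ makes
$$H=U^\top V=W_X^\top W_1\,\mathrm{diag}(\sigma_k)\,W_1^\top W_X$$
symmetric, with $0\preceq H\preceq I$. The eigenvalue equation is
$$V\Lambda=USH+NV.\tag{A.2}$$
It gives $\|(I-UU^\top)V\|\lesssim\|N\|\lesssim\varepsilon$. Since
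$$\tfrac12(V-U)^\top(V-U)=I-H\preceq I-H^2=V^\top(I-UU^\top)V,$$
we get $H=I+O(\varepsilon^2)$ and $\|V-U\|\lesssim\varepsilon$. For deterministic $a$ with entries $O(n^{-1/2})$, Lemma A.1 now yields
$$\|a^\top NV\|\le\|a^\top NU\|+\|a\|\,\|N\|\,\|V-U\|\lesssim\varepsilon^2.\tag{A.3}$$

In particular $U^\top NV=O(\varepsilon^2)$. Multiplying (A.2) by $U^\top$ gives $H\Lambda=SH+O(\varepsilon^2)$, so $\Lambda=S+O(\varepsilon^2)$. The inverse square root is smooth, hence Lipschitz, on the compact convex set of symmetric $d\times d$ matrices with spectrum in $[c_0/2,2C_0]$. Multiplying (A.2) on the right by $\sqrt n\,\Lambda^{-1/2}$ therefore gives
$$Y=XT+NY\Lambda^{-1},\qquad T:=S^{1/2}H\Lambda^{-1/2}=I+O(\varepsilon^2).\tag{A.4}$$
The second assertion follows from (A.3), because
$$n^{-1}b^\top D=n^{-1}b^\top X(T-I)+(b/\sqrt n)^\top NV\Lambda^{-1/2}.$$

*Step 2: removing one row.* Let $\mu=\varepsilon+\|NY\|_{2\to\infty}$. By (A.4),
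$$\|D\|_{2\to\infty}\lesssim\mu,\qquad\varepsilon\|Y\|_{2\to\infty}\lesssim\varepsilon(1+\mu)\lesssim\mu.\tag{A.5}$$
Let $N'$ be $N$ with row and column $i$ set to zero, so that $\|N'\|\le\|N\|$. Let $\Pi$ be the spectral projector of $A'=USU^\top+N'$ for the interval $[c_0/2,\infty)$. It is independent of row $i$ of $E$. By Weyl's inequality, w.h.p. it has rank $d$ and $\|A'(I-\Pi)\|\lesssim\varepsilon$.

For $Q=(I-\Pi)V$, equation (A.2) gives
$$Q\Lambda=A'Q+(I-\Pi)(N-N')V.$$
Here $\|Q\Lambda\|\gtrsim\|Q\|$ and $\|A'Q\|\lesssim\varepsilon\|Q\|$, so $\|Q\|\lesssim\|(N-N')V\|$. The projectors $VV^\top$ and $\Pi$ have equal rank, so $\|VV^\top-\Pi\|=\|Q\|$. Also $VV^\top X=YT^\top$ and $\|X\|\lesssim\sqrt n$. Splitting $N-N'$ into its $i$th row and the rest of its $i$th column, we obtain
$$\|YT^\top-\Pi X\|\lesssim\|(N-N')Y\|\le\|NY\|_{2\to\infty}+\|N\|\,\|y_i\|\lesssim\mu.\tag{A.6}$$

*Step 3: one inequality for both remaining bounds.* Decompose
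$$D=(\Pi X-X)+(YT^\top-\Pi X)+Y(I-T^\top).$$
By (A.4)–(A.6), the third matrix has rows $O(\varepsilon\mu)$ and the second has spectral norm $O(\mu)$. Since $D$ has rows $O(\mu)$, so does the first.

Multiply on the left by the row vector $(N_{ij}b_j)_j$. Use Lemma A.1(b) for the first matrix, which is independent of row $i$. Use $\|N\|\lesssim\varepsilon$ for the second and $\|N\|_\infty\lesssim1$ for the third. The result is
$$\Big\|\sum_jN_{ij}b_jD_j\Big\|\lesssim\varepsilon\mu.\tag{A.7}$$
Taking $b_j=1$ and a union bound over $i$ gives
$$\mu\le\varepsilon+\|NX\|_{2\to\infty}+\|ND\|_{2\to\infty}\lesssim\varepsilon+\varepsilon\mu.$$
As $\varepsilon\to0$, it follows that $\mu\lesssim\varepsilon$. Now (A.5) gives the first assertion and (A.7) gives the third. ∎

## B Proofs of the Main Results

### B.1 Proof of Theorem 4.1

Let $\zeta=\sum_jN_{ij}h_jx_j$, which is $O(\varepsilon)$ by Lemma A.1. We work on the closed ball $\mathcal B$ of radius $\varepsilon$ about $J^{-1}\zeta$, so that $v=O(\varepsilon)$ for $v\in\mathcal B$. For $a,b,v\in\mathbb R^d$, define
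$$\psi_j(a,b,v)=h\big(\rho(x_i+a)^\top(x_j+b),\ \rho(x_i+v)^\top(x_j+b)\big)(x_j+b).$$
Substituting $\widetilde x_j=\rho^{1/2}W(x_j+D_j)$ into (3.1) gives
$$\Psi(v):=\frac1q\sum_jW^\top\widetilde g_j\big(\rho^{1/2}W(x_i+v)\big)=\sum_j\Big\{N_{ij}-\frac{x_j^\top v+x_i^\top D_j+v^\top D_j}n\Big\}\psi_j(D_i,D_j,v).$$

Each differentiation of an argument of $h$ contributes a factor $\rho$. By Assumption 3, the $\psi_j$ and their first two derivatives are therefore uniformly bounded on a fixed neighborhood of the origin. Taylor's theorem and Lemma A.2 give
$$\psi_j(D_i,D_j,v)=h_jx_j+B_{1j}D_i+B_{2j}D_j+B_{3j}v+O(\varepsilon^2),$$
with bounded deterministic matrices $B_{kj}$. Since $\|N\|_\infty\lesssim1$, uniformly on $\mathcal B$,
$$\begin{aligned}\Psi(v)=\zeta-Jv&+\Big(\sum_jN_{ij}B_{1j}\Big)D_i+\Big(\sum_jN_{ij}B_{3j}\Big)v\\&+\sum_jN_{ij}B_{2j}D_j-\frac1n\sum_jh_jx_jx_i^\top D_j+O(\varepsilon^2).\end{aligned}$$
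The sums in parentheses are $O(\varepsilon)$ by Lemma A.1(b). The other two sums are $O(\varepsilon^2)$ by Lemma A.2. Hence
$$v+J^{-1}\Psi(v)=J^{-1}\zeta+O(\varepsilon^2)\qquad\text{uniformly on }\mathcal B.$$

For large $n$, the left side is thus a continuous map of $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $\widehat v$, and
$$\Psi(\widehat v)=0,\qquad\widehat v=J^{-1}\zeta+O(\varepsilon^2).\tag{B.1}$$
The root $\rho^{1/2}W(x_i+\widehat v)$ is interior to $\Theta$, so it equals $\widehat x_i$ by Assumption 2. Therefore
$$\sqrt n\,(W^\top\widehat x_i-\rho^{1/2}x_i)=\sqrt q\,\widehat v=J^{-1}\sqrt q\,\zeta+O(q^{-1/2}\log n),$$
which is the stated expansion. Its remainder tends to zero by Assumption 1(i).

The vector $\sqrt q\,\zeta$ has covariance $\Gamma$. It is a sum of independent centered terms whose third absolute moments total $O(q^{-1/2})$, by (A.1). Lyapunov's theorem and the identity $\Omega^{-1/2}G=-\Gamma^{-1/2}J$ finish the proof. ∎

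### B.2 Proof of Theorem 4.2

Put $\theta_t=\widehat x_i+Wt/\sqrt n$ and $\mathcal T=\{t:\theta_t\in\Theta\}$. Define $\Delta(t)=\ell(\widehat x_i)-\ell(\theta_t)$ on $\mathcal T$, and $\Delta(t)=\infty$ elsewhere. We use two properties.

**(L)** For each fixed $R$, $\ \sup_{\|t\|\le R}|\Delta(t)-t^\top\Sigma t/2|=o_{\mathbb P}(1)$.

**(T)** For each $\beta>0$ there is a constant $C_\beta$ such that, w.p.a.1, $e^{-\Delta(t)}\le C_\beta(1+\|t\|)^{-\beta}$ for all $t$.

*Assumption 5 implies (L) and (T).* Theorem 4.1 gives $W^\top\widehat x_i-\rho^{1/2}x_i=O_{\mathbb P}(n^{-1/2})$. Thus, w.p.a.1, $\nabla\ell(\widehat x_i)=0$ and $W^\top\theta_t\in B(\rho^{1/2}x_i,\eta_n)$ for all $\|t\|\le R$. Taylor's theorem and (4.1) give (L).

For (T), let $t\in\mathcal T$. If $W^\top\theta_t\in B(\rho^{1/2}x_i,\delta_n)$, Taylor's theorem and (4.2) give $\Delta(t)\ge c\|t\|^2$. Otherwise (4.3) gives $\Delta(t)\ge\beta\log n\ge\beta\log(1+\|t\|)$ for large $n$, because $\|t\|\le2r\sqrt n$.

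*(L) and (T) imply (4.4).* Let $f(t)=e^{-\Delta(t)}\pi(\theta_t)/\pi(\widehat x_i)$, extended by zero outside $\mathcal T$, and let $\phi(t)=e^{-t^\top\Sigma t/2}$. By (L) and the uniform continuity and positivity of $\pi$, we have $f-\phi=o_{\mathbb P}(1)$ uniformly on $\|t\|\le R$. By (T) with $\beta=\alpha+d+1$, w.p.a.1,
$$\int_{\|t\|>R}(1+\|t\|^\alpha)(f+\phi)\,dt\le C/R,$$
with $C$ independent of $R$. Letting $n\to\infty$ and then $R\to\infty$ shows that
$$\int(1+\|t\|^\alpha)|f-\phi|\,dt=o_{\mathbb P}(1).$$
In particular $\int f=\int\phi+o_{\mathbb P}(1)$. The integral $\int\phi$ is bounded below and the moments of $\phi$ are bounded above, so we may normalize both functions. Since $\pi^*=f/\int f$, this is (4.4). ∎

### B.3 Proof of Theorem 4.3

Taking $\alpha=2$ in (4.4) gives
$$\sqrt n\,W^\top(x_i^*-\widehat x_i)=o_{\mathbb P}(1),\qquad nW^\top\widehat VW=\Sigma^{-1}+o_{\mathbb P}(1).$$
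The first relation and Theorem 4.1 prove the first assertion. Under the additional condition, $\Sigma=J\Gamma^{-1}J+o(1)$. At $\theta=\rho^{1/2}Wx_i$, the quadratic form defining the ellipse is then $\|\Gamma^{-1/2}\sqrt q\,\zeta\|^2+o_{\mathbb P}(1)$, which converges in distribution to $\chi_d^2$. ∎

## C Proof of Proposition 4.1

By Section B.2, it suffices to verify (L) and (T).

### C.1 Estimates common to the three criteria

For $t$ in the convex set $\mathcal T$, put
$$s_j=\widetilde x_i^\top\widetilde x_j,\qquad\tau_j(t)=\theta_t^\top\widetilde x_j=\rho(x_i+\widehat v+t/\sqrt q)^\top y_j,$$
$$u_j(t)=q^{-1/2}W^\top\widetilde g_j(\theta_t),\qquad F(t)=\sum_ju_j(t).$$
By Lemma A.2 and (B.1), $s_j=P_{ij}+O(\rho\varepsilon)$. Likewise $\tau_j(t)=P_{ij}+O(\rho\varepsilon)$ whenever $\|t\|\lesssim\sqrt{\log n}$. This range includes the value of $t$ for which $\theta_t=\widetilde x_i$.

Subtracting $F(0)=0$ gives the identity $F(t)=-J_tt+\int_0^1R_{at}\,t\,da$, where
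$$J_t=\frac1n\sum_jh(s_j,\tau_j(t))y_jy_j^\top,\qquad R_t=\frac1n\sum_j\{A_{ij}-\tau_j(0)\}\,\partial_2h(s_j,\tau_j(t))\,y_jy_j^\top.$$
With $\vartheta=W^\top\theta_t\in\Theta$, Assumption 3, (R) and $\|N\|_\infty\lesssim1$ give
$$R_t=\rho\sum_jN_{ij}\,\partial_2h(P_{ij},\rho^{1/2}\vartheta^\top x_j)\,x_jx_j^\top+O(\varepsilon).$$
The last sum is Lipschitz in $\vartheta$ with constant $O(1)$. By Lemma A.1(b), it is $O(\varepsilon)$ on a deterministic $\varepsilon$-net of $\Theta$ of polynomial size. So $\sup_{\mathcal T}\|R_t\|\lesssim\varepsilon$. Moreover $J_t\succeq c_1\Lambda$ on $\mathcal T$, and $J_t=J+O(\varepsilon)$ for bounded $t$. Thus, for some $c>0$,
$$-t^\top F(t)\ge c\|t\|^2\ \text{ on }\mathcal T\text{ w.p.a.1},\qquad F(t)=-Jt+o_{\mathbb P}(1)\ \text{ uniformly on bounded sets}.\tag{C.1}$$

Next, $\|u_j(t)\|\lesssim q^{-1/2}|E_{ij}|+n^{-1/2}$ on $\mathcal T$. We have $\sum_jE_{ij}^2\le\|E\|^2\lesssim q$, and $\sum_j\mathbb EE_{ij}^4\lesssim q$ by (A.1). Hence, uniformly on $\mathcal T$,
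$$\sum_j\|u_j(t)\|^2\lesssim1,\qquad\max_j\|u_j(t)\|=o_{\mathbb P}(1).\tag{C.2}$$
For $\|t\|\lesssim\sqrt{\log n}$, we have $\sqrt q\,u_j(t)=E_{ij}h_jx_j+O\{\varepsilon(|E_{ij}|+\rho)\}$. Uniformly in this range,
$$\sum_ju_j(t)u_j(t)^\top=\frac1q\sum_jE_{ij}^2h_j^2x_jx_j^\top+O(\varepsilon)=\Gamma+o_{\mathbb P}(1),\tag{C.3}$$
where the last step is Chebyshev's inequality with the fourth-moment bound.

### C.2 The M-criterion and the GMM criterion

For the M-criterion, $\Delta(t)=-\int_0^1t^\top F(at)\,da$. For the GMM criterion, (C.3) gives $\Delta(t)=\frac12F(t)^\top\widehat\Gamma^{-1}F(t)$, where $\widehat\Gamma=\Gamma+o_{\mathbb P}(1)$ does not depend on $t$. In both cases (C.1) gives (L) with the stated $\Sigma$. It also gives $\Delta(t)\ge c'\|t\|^2$ w.p.a.1, and hence (T).

### C.3 The ETEL criterion

At $t=0$ the uniform vector is feasible and has largest entropy. Thus $\Delta(t)=-\sum_j\log(np_j)$, where $\sum_jp_j=1$ and $\sum_jp_ju_j(t)=0$.

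*Proof of (T).* We may assume $t\ne0$, $\Delta(t)<\infty$ and, by (C.2), $\max_j\|u_j(t)\|\le1/2$. Put $z_j=-t^\top u_j(t)/\|t\|$. The constraints and the inequality $\log x\le x-1$ give
$$\sum_j\log\{np_j(1+z_j)\}\le\sum_j\{np_j(1+z_j)-1\}=0.$$
By (C.1) and (C.2), w.p.a.1 and for all such $t$,
$$\Delta(t)\ge\sum_j\log(1+z_j)\ge\sum_jz_j-\sum_jz_j^2\ge c\|t\|-C.$$

*Proof of (L).* By (C.1)–(C.3), uniformly for bounded $t$ and $\lambda\in\mathbb R^d$,
$$\varphi_t(\lambda):=\sum_j\big(e^{\lambda^\top u_j(t)}-1\big)=-\lambda^\top Jt+\tfrac12\lambda^\top\Gamma\lambda+o_{\mathbb P}(1).$$
The function $\varphi_t$ is convex. Comparing its value at $\Gamma^{-1}Jt$ with its values on any fixed small sphere about that point shows that, w.p.a.1, it has a global minimizer $\widehat\lambda=\Gamma^{-1}Jt+o_{\mathbb P}(1)$, uniformly for bounded $t$.

The vector $p_j=e^{\widehat\lambda^\top u_j(t)}/\{n+\varphi_t(\widehat\lambda)\}$ is feasible, since $\nabla\varphi_t(\widehat\lambda)=0$. It is the entropy maximizer, because every feasible $p'$ satisfies
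$$-\sum_jp_j'\log p_j'\le-\sum_jp_j'\log p_j=\log\{n+\varphi_t(\widehat\lambda)\},$$
with equality exactly when $p'=p$. Consequently, uniformly for bounded $t$,
$$\Delta(t)=-\widehat\lambda^\top F(t)+n\log\{1+\varphi_t(\widehat\lambda)/n\}=\tfrac12t^\top J\Gamma^{-1}Jt+o_{\mathbb P}(1).\qquad∎$$
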